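\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{a4}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Fun}{\operatorname{Fun}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\Ob}{\operatorname{Ob}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\LC}{\mathrm{LC}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Higher monodromy and absolute neighbourhood retracts}
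\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The monodromy of a locally constant stack on $X$ with values in an
$n$-category $\C$ is a functor $\Pi_n(X)\to\C$. Polesello and Waschkies proved
that, for $n=2$, it classifies such stacks when $X$ is locally relatively
2-connected. We give necessary and sufficient conditions for every
$n\leq\infty$. For finite $n$, monodromy classifies on an $\LC^{n-1}$ space
exactly when the space is semi-locally $n$-connected, and on all open subsets
of an arbitrary space exactly when the space is $\LC^n$. For $n=\infty$, it
classifies on all open subsets of a paracompact space exactly when the space
satisfies Lefschetz's partial realization condition; for a metrizable space
this means being an ANR. We then determine the metrizable spaces on whose open
subsets some other groupoid does the classifying. In particular, the
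$\infty$-topos of sheaves on a completely metrizable space is locally
contractible if and only if the space is an ANR.
\end{abstract}

\tableofcontents

\section*{Introduction}

The coverings of a locally path-connected space are classified by the
representations of its fundamental groupoid if and only if the space is
semi-locally simply connected. The ``if'' half of this statement has a
well-developed higher theory. For a 2-category $\C$, Polesello and Waschkies
\cite[Theorem 2.2.5]{PW} showed that the monodromy
\[
\mu\colon\Gamma(X,\C_X)\longrightarrow\Fun(\Pi_2(X),\C)
\]
is an equivalence when each point of $X$ has a fundamental system of
1-connected neighbourhoods $U$ with $\pi_2(U)\to\pi_2(X)$ trivial. In their
final comments they predicted the same for every finite $n$.

For which spaces, exactly, does $n$-monodromy classify? And where it fails, can
$\Pi_n$ be replaced by a better groupoid? We give the following answers.
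\begin{itemize}
\item Let $n$ be finite and $X$ arbitrary. Monodromy is fully faithful on all
open subsets if and only if $X$ is $\LC^{n-1}$. In that case it is an
equivalence on $X$ if and only if $X$ is semi-locally $n$-connected. It is an
equivalence on all open subsets if and only if $X$ is $\LC^n$
(Theorem~\ref{finite}). This proves the prediction of \cite{PW} under a weaker
hypothesis, together with a converse.

\item Let $n=\infty$ and let $X$ be paracompact. Monodromy is an equivalence on
all open subsets if and only if $X$ satisfies Lefschetz's condition. For
metrizable $X$, this holds if and only if $X$ is an absolute neighbourhood
retract (Theorem~\ref{infinite}).

\item Let $n\leq\infty$ and let $X$ be completely metrizable. If the locally
constant stacks on each open subset are classified by \emph{some}
$n$-groupoid, then $X$ is $\LC^n$, or an ANR when $n=\infty$, and the groupoid
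is $\Pi_n$. A general metrizable space has this property if and only if it is
dense in a complete space of that kind with the same locally constant stacks
on all open subsets (Theorem~\ref{completion}).
\end{itemize}

Several sufficient conditions are known. To\"en \cite{Toen} treated CW
complexes. Lurie \cite[Appendix A]{HA} proved the classification on spaces
\emph{locally of singular shape} and, with the shape in place of $\Pi_\infty$,
on spaces \emph{locally of constant shape}. Both classes contain the ANRs (see
also \cite{KV}); our second and third results say what these classes are.
Hoyois \cite{Hoyois} classified locally constant sheaves in a locally
$(n-1)$-connected $n$-topos by its fundamental pro-$n$-groupoid. Haine, Porta
and Teyssier \cite{HPT} treated hypersheaves on locally weakly contractible
spaces. Land and Volpe \cite{LV} showed that a first countable, locally weakly
contractible space is locally of constant shape exactly when its constant
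sheaves are hypercomplete, and that this can fail.

The case of finite $n$ is the elementary part of the paper. It refines the
stalk argument of Petersen \cite{Petersen} and of \cite{HPT,LV}, from which the
sufficiency of $\LC^n$ is essentially known. For paracompact spaces, related
comparisons of homotopy groups with shape groups are in \cite{KS,AB}. The
closest earlier results to ours for $n=\infty$ belong to the theory of
retracts. Cauty \cite{Cauty} proved that a metrizable space is an ANR if all
its open subsets have the homotopy type of CW complexes, and Kozlowski
\cite{Koz} proved that hereditary shape equivalences preserve ANRs. The plan of
gluing local equivalences into small maps comes from their work. We recover
Cauty's theorem and show that, for complete spaces, ``homotopy type'' can be
weakened to ``shape'' (Corollary~\ref{shape}).

Section~\ref{s1} defines $n$-monodromy and treats finite $n$. Section~\ref{s2}
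treats $n=\infty$, and Section~\ref{s3} deals with classification by other
groupoids. Both rest on a lemma about small maps, which is proved in
Appendix~\ref{app}.

\section*{Notations and conventions}

We use the language of \cite{HTT}, enlarging the universe when needed. An
$n$-groupoid is an $n$-truncated $\infty$-groupoid. We write
$\Pi(X)=\Pi_\infty(X)$ for the fundamental $\infty$-groupoid of $X$ and
$\Pi_n(X)$ for its $n$-truncation. Sheaves take values in $\infty$-groupoids,
satisfy descent for open covers, and are \emph{not} hypercompleted. A morphism
of truncated sheaves is an equivalence, or a monomorphism, as soon as it is one
on stalks \cite[6.5.2.9]{HTT}, \cite[A.3.9]{HA}.

For finite $n$, an $n$-category is a weak $(n,n)$-category. For $n=\infty$, it
is an $(\infty,m)$-category for any fixed finite $m$. We use Rezk's model
\cite{Rezk}, through the following facts. An $n$-category $\C$ is a presheaf
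$\theta\mapsto\C(\theta)$ of $n$-groupoids on a category $\Theta$ of pasting
diagrams, subject to conditions expressed by finite limits. The $n$-groupoids
are the constant presheaves, and $\C(0)$ is the groupoid of objects. For
$1\leq n<\infty$, the fibres of $\C(\theta)\to\C(0)^{\Ob\theta}$ are
$(n-1)$-groupoids.

Paracompact spaces are Hausdorff. Their cozero sets are paracompact and form a
basis stable under finite intersections. For a cover $\cU$, the star
$\St(A,\cU)$ is the union of the members that meet $A$, and $\St^k$ is the
$k$-th iterate. Two maps are \emph{$\cU$-close} if their values at each point
lie in a common member of $\cU$. A \emph{$\cU$-homotopy} is a homotopy each of
whose tracks lies in a member of $\cU$.

A polyhedron is a simplicial complex with the weak topology. Realizations of
simplicial sets are polyhedra \cite{FP}, and ANRs are metrizable by definition.
We use the following standard facts \cite{Hu,Sakai}.
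\begin{itemize}
\item A polyhedron has subdivisions whose vertex stars refine any given open
cover. Its open subsets have the homotopy type of CW complexes.
\item A map from a closed subset of a metrizable space to a polyhedron or an
ANR extends to a neighbourhood.
\item Open subsets and retracts of ANRs are ANRs. ANRs and CW complexes have
the same homotopy types. Sufficiently close maps into an ANR are homotopic.
\item Let $\cB$ be an open cover of an ANR $B$, and let $A$ be closed in a
metrizable space $Z$. If the initial map of a $\cB$-homotopy $A\times[0,1]\to B$
is extended to $Z$, then the homotopy extends accordingly to a $\cB$-homotopy
on $Z$.
\end{itemize}

\section{Locally constant $n$-stacks}\label{s1}

\subsection{The $n$-monodromy functor}

Let $X$ be a topological space, $0\leq n\leq\infty$, and $\C$ an $n$-category.

\begin{defi}
The \emph{constant stack} $\C_X$ is the sheafification of the constant presheaf
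with value $\C$. We write $\Gamma(U,\C)$ for its sections on an open subset
$U$. The objects of $\Gamma(U,\C)$ are the \emph{locally constant stacks} on
$U$ with values in $\C$, and those that come from $\C$ are called
\emph{constant}.
\end{defi}

Sheafification is left exact, so $\Gamma(U,\C)(\theta)=\Gamma(U,\C(\theta))$.
Similarly, set
\[
\cR_\C(U)=\Fun(\Pi_n(U),\C),\qquad\text{so that}\qquad
\cR_\C(U)(\theta)=\Map(\Pi(U),\C(\theta)).
\]
By the Seifert--van Kampen theorem in the form \cite[A.3.1, A.3.2]{HA},
$\cR_\C$ is a sheaf.

\begin{defi}
The \emph{monodromy} $\mu\colon\C_X\to\cR_\C$ is the unique morphism of sheaves
that sends constant stacks to constant functors, that is, which extends the
diagonal $\C\to\cR_\C$. We write $\mu_{U,\C}$ for its value on $U$.
\end{defi}

By uniqueness, $\mu$ is natural in $X$ and $\C$, and for $n=1,2$ it agrees with
the monodromy of \cite{PW}. It is computed one $\theta$ at a time. Hence
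$\mu_{U,\C}$ is an equivalence for all $n$-categories if and only if it is one
for all $n$-groupoids.

Call a functor $\Pi_n(X)\to\C$ \emph{locally trivial} if each point has a
neighbourhood on which it is equivalent to a constant functor. Every object of
$\Gamma(X,\C)$ is locally constant, so its monodromy is locally trivial.

\subsection{Classifying locally constant $n$-stacks}

In this subsection $n$ is finite.

\begin{defi}
The space $X$ is $\LC^n$ if each open neighbourhood $U$ of a point contains an
open neighbourhood $V$ of that point such that all maps $S^k\to V$, for
$0\leq k\leq n$, are null-homotopic in $U$. Every space is $\LC^{-1}$. The space
$X$ is \emph{semi-locally $n$-connected} if each point has a neighbourhood $V$
such that all maps $S^n\to V$ are null-homotopic in $X$.
\end{defi}

A locally relatively 2-connected space in the sense of \cite{PW} is $\LC^1$ and
semi-locally 2-connected. Our conditions do not ask for any neighbourhood to be
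simply connected itself.

\begin{lemma}\label{factor}
Let $X$ be $\LC^{n-1}$ and $U$ an open neighbourhood of $x$. There is an open
neighbourhood $V\subset U$ of $x$ such that $\Pi(V)\to\Pi(U)$ factors through
an $(n-1)$-connected $\infty$-groupoid.
\end{lemma}

\begin{proof}
Choose neighbourhoods $V=V_0\subset\dots\subset V_n=U$ such that every map
$S^k\to V_k$ is null-homotopic in $V_{k+1}$. Start with $B_0=\Pi(V)$, and
suppose that $\Pi(V)\to\Pi(V_k)$ factors through a $(k-1)$-connected $B_k$,
where $k<n$. Attach a cell along every map $S^k\to B_k$. The result $B_{k+1}$
is $k$-connected, and $B_k\to\Pi(V_{k+1})$ extends to it.
\end{proof}

\begin{prop}\label{groupoid}
Let $n\geq0$, let $X$ be $\LC^{n-1}$ and let $K$ be an $n$-groupoid. Then
$\mu_{X,K}$ is an inclusion of connected components. For
$f\colon\Pi(X)\to K$, the following are equivalent:
\begin{itemize}
\item[(a)] $f$ lies in the image of $\mu_{X,K}$;
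\item[(b)] $f$ is locally trivial;
\item[(c)] each point has a neighbourhood $U$ such that $f$ sends every map
$S^n\to U$ to a null-homotopic map.
\end{itemize}
\end{prop}

\begin{proof}
On stalks at $x$, the monodromy is the map
$K\to\varinjlim_{U\ni x}\Map(\Pi(U),K)$. It is a section of evaluation at $x$.
The fibre of the evaluation over $k\in K$ is the colimit of the pointed mapping
spaces $\Map_*(\Pi(U),K)$. By Lemma~\ref{factor}, the transition maps
eventually factor through spaces $\Map_*(B,K)$ with $B$ $(n-1)$-connected.
These are discrete, because $K$ is $n$-truncated. So the evaluation has
discrete fibres, and its section is a monomorphism. Since both sheaves are
truncated, $K_X\to\cR_K$ is a monomorphism.

A section of $\cR_K$ lies in this subsheaf if and only if it does so locally,
which gives (a)$\Leftrightarrow$(b). Clearly (b) implies (c). Given $U$ as in
(c), choose $\Pi(V)\to B\to\Pi(U)$ as in Lemma~\ref{factor}. The composite
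$B\to K$ kills all $n$-spheres, so it is null-homotopic. Hence $f$ is trivial
on $V$.
\end{proof}

\begin{prop}\label{ff}
Let $n\geq1$, let $X$ be $\LC^{n-1}$ and let $\C$ be an $n$-category. Then
$\mu_{X,\C}$ is fully faithful, and its essential image consists of the locally
trivial functors.
\end{prop}

\begin{proof}
By Proposition~\ref{groupoid}, $\Gamma(X,\C(\theta))$ is the part of
$\Map(\Pi(X),\C(\theta))$ defined by condition (c). The map
$\C(\theta)\to\C(0)^{\Ob\theta}$ has $(n-1)$-truncated fibres, so it is
injective on $\pi_n$. Thus a map $\Pi(X)\to\C(\theta)$ satisfies (c) if and
only if its vertices $\Pi(X)\to\C(0)$ do. This says that $\Gamma(X,\C)$ is the
full subcategory on the locally trivial functors.
\end{proof}

\begin{thm}\label{finite}
Let $X$ be any topological space and $1\leq n<\infty$.
\begin{itemize}
\item[(i)] The functor $\mu_{U,\C}$ is fully faithful for all open $U\subset X$
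and all $n$-categories $\C$ if and only if $X$ is $\LC^{n-1}$.
\item[(ii)] If this holds, $\mu_{X,\C}$ is an equivalence for all
$n$-categories $\C$ if and only if $X$ is semi-locally $n$-connected.
\item[(iii)] The functor $\mu_{U,\C}$ is an equivalence for all open
$U\subset X$ and all $n$-categories $\C$ if and only if $X$ is $\LC^n$.
\end{itemize}
\end{thm}

\begin{proof}
The ``if'' parts follow from Propositions~\ref{groupoid} and~\ref{ff}. Indeed,
condition (c) always holds on a semi-locally $n$-connected space, and every
open subset of an $\LC^n$ space is $\LC^{n-1}$ and semi-locally $n$-connected.

Conversely, suppose that the truncation $\Pi(U)\to\Pi_k(U)$ lies in the image
of the monodromy. Then it is locally trivial, so each point of $U$ has a
neighbourhood whose spheres of dimension at most $k$ are null-homotopic in $U$.
With $k=n$ this proves the ``only if'' parts of (ii) and (iii).

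For (i), let $K$ be an $(n-1)$-groupoid. Let $\C$ have two objects $a,b$, with
$K$ as the arrows from $a$ to $b$ and no other non-identity arrows. By left
exactness, $\mu_{U,\C}$ induces $\mu_{U,K}$ on the arrows from the constant
stack $a$ to the constant stack $b$. So $\mu_{U,K}$ is an equivalence, and the
previous paragraph applies with $k=n-1$.
\end{proof}

\subsection{Cohomology with constant coefficients}

For an $n$-groupoid $K$, put $H(X;K)=\pi_0\Gamma(X,K)$. This is $H^n(X;G_X)$
when $K=K(G,n)$. It is the non abelian cohomology set $H^n_g(X;G)$ of \cite{PW}
when $K$ is their $G[\![n]\!]$. Proposition~\ref{groupoid} gives the
Hurewicz--Hopf formulas proposed at the end of that paper, in the following
form.

\begin{cor}
Let $X$ be $\LC^{n-1}$ and $K$ an $n$-groupoid. The map
$H(X;K)\to[\Pi_n(X),K]$ is injective, and its image consists of the locally
trivial classes. It is bijective if $X$ is semi-locally $n$-connected.
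\end{cor}

\section{Locally constant $\infty$-stacks}\label{s2}

Equivalences of untruncated sheaves cannot be detected on stalks, so the
argument above stops working. We replace it by the construction of small maps.

\subsection{Shape and small maps}

\begin{defi}
Let $n\leq\infty$. A space $U$ has \emph{constant $n$-shape} if the functor
$\Gamma(U,\cdot)$ on $n$-groupoids is corepresented by an $n$-groupoid $S(U)$.
Equivalently, $\Gamma(U,\C)\simeq\Fun(S(U),\C)$ naturally in the $n$-category
$\C$. For $n=\infty$ we say \emph{constant shape}. The space $U$ has
\emph{singular shape} if $\mu_{U,K}$ is an equivalence for all
$\infty$-groupoids $K$.
\end{defi}

Let $M(A,B)$ be the Kan complex whose $k$-simplices are the continuous maps
$A\times\Delta^k\to B$, and let $\eps\colon|\Sing U|\to U$ be the counit. We
use Lurie's comparison \cite[\S7.1]{HTT}, \cite[\S\S A.1, A.4]{HA}: \emph{for
$U$ paracompact and $K$ of the homotopy type of a CW complex, there is a
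natural equivalence $\Gamma(U,K)\simeq M(U,K)$, under which $\mu_{U,K}$ is
composition with $\eps$.} So a paracompact $U$ has constant shape if and only
if there is a map $u\colon U\to S$ to a CW complex such that
$M(S,K)\to M(U,K)$ is an equivalence for all such $K$. We call $u$ a
\emph{reflection}.

\begin{lemma}\label{pi0}
If $\mu_{U,K}$ is bijective on $\pi_0$ for all $\infty$-groupoids $K$, then $U$
has singular shape.
\end{lemma}

\begin{proof}
Lift the identity of $\Pi(U)$ to $\Gamma(U,\Pi(U))$. By the Yoneda lemma, this
gives a section of $\mu_{U,K}$, natural in $K$. A map which has a section and
is injective on $\pi_0$ has connected fibres. Let $\Phi$ be a fibre of
$\mu_{U,K}$. The source and target of $\mu_{U,K}$ commute with finite limits in
$K$, so $\Map(S^m,\Phi)$ is a fibre of $\mu_{U,\Map(S^m,K)}$. It is therefore
connected for every $m$, and $\Phi$ is contractible.
\end{proof}

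The following lemma is the main tool. In (i), it matters that $P$ and $g$ do
not depend on $B$. The proof is in Appendix~\ref{app}.

\begin{lemma}\label{control}
Let $X$ be paracompact, and let $\cU=(U_i)_{i\in I}$ be a locally finite cover
by cozero sets whose finite intersections have constant shape. There are a
polyhedron $P$, an open cover $(P_i)_{i\in I}$ of $P$ and a map
$g\colon X\to P$ such that the sets $U_i\cap g^{-1}(P_i)$ cover $X$ and the
following hold.
\begin{itemize}
\item[(i)] Let $\cB=(B_i)_{i\in I}$ be an open cover of an ANR $B$, and let
$\iota\colon X\to B$ satisfy $\iota(U_i)\subset B_i$. Then there is
$r\colon P\to B$ such that $r(P_i)\subset\St(B_i,\cB)$ and $rg$ is
$\cB$-homotopic to $\iota$.
\item[(ii)] Suppose that the finite intersections have singular shape. Then
there is $r\colon P\to X$ such that $r(P_i)\subset\St(U_i,\cU)$ and $rgf$ is
$\cU$-homotopic to $f$ for every map $f$ from a polyhedron to $X$.
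\end{itemize}
\end{lemma}

\subsection{Classifying locally constant $\infty$-stacks}

\begin{defi}
Let $\cU$ be an open cover of $X$, let $Q$ be a simplicial complex, and let $L$
be a subcomplex containing all the vertices. A map $f\colon L\to X$ is a
\emph{partial $\cU$-realization} of $Q$ if, for each closed simplex $s$ of $Q$,
the set $f(s\cap L)$ lies in a member of $\cU$. It is \emph{full} if $L=Q$. The
space $X$ satisfies \emph{Lefschetz's condition} if every open cover $\cU$ has
an open refinement $\cV$ such that every partial $\cV$-realization extends to a
full $\cU$-realization.
\end{defi}

By a theorem of Lefschetz and Dugundji, \emph{a metrizable space satisfies this
condition if and only if it is an ANR} \cite{Dugundji}, \cite[Chapter IV]{Hu}.

\begin{prop}\label{necessary}
Let $X$ be a paracompact space whose cozero sets have singular shape. Then $X$
satisfies Lefschetz's condition.
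\end{prop}

\begin{proof}
Let $\cU_0$ be an open cover. Choose a locally finite cover $\cU=(U_i)$ by
cozero sets such that the sets $\St^4(U_i,\cU)$ refine $\cU_0$. Take $P,g,r$ as
in Lemma~\ref{control}(ii), and subdivide $P$ so that its open vertex stars
$O_v$ refine $(P_i)$. Let $\cV$ consist of the sets $U_i\cap g^{-1}(O_v)$, and
let $f\colon L\to X$ be a partial $\cV$-realization of $Q$.

For a simplex $s$ of $Q$, let $c(s)$ be the intersection of all the $O_v$ that
contain $gf(s\cap L)$. It is the open star of a simplex of $P$, hence
contractible, and $c(s')\subset c(s)$ whenever $s'\subset s$. By induction on
skeleta, $gf$ extends to a map $F\colon Q\to P$ with $F(s)\subset c(s)$.

Let $h$ be a $\cU$-homotopy from $rgf$ to $f$. Together, $rF$ and $h$ define a
map on $Q\times\{0\}\cup L\times[0,1]$. There is a retraction of $Q\times[0,1]$
onto this subspace which sends each $s\times[0,1]$ into itself. Composing, and
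restricting to $Q\times\{1\}$, we obtain an extension $F'\colon Q\to X$ of $f$
with
\[
F'(s)\subset rF(s)\cup h\bigl((s\cap L)\times[0,1]\bigr).
\]
The first set lies in some $\St(U_i,\cU)$ and the second in some
$\St(U_j,\cU)$. They meet, at the image of a vertex of $s$. Hence
$F'(s)\subset\St^4(U_i,\cU)$, and $F'$ is a full $\cU_0$-realization.
\end{proof}

\begin{prop}\label{sufficient}
A paracompact space $X$ which satisfies Lefschetz's condition has singular
shape.
\end{prop}

\begin{proof}
We first recall two classical consequences of the condition.

(1) \emph{For every open cover $\cU$ there are a polyhedron $Q$ and maps
$g\colon X\to Q$ and $r\colon Q\to X$ such that $rg$ is $\cU$-close to the
identity.} Let $\cU'$ be a star-refinement of $\cU$, and let $\cV$ be given by
Lefschetz's condition for $\cU'$. Let $\cW$ be a locally finite star-refinement
of $\cV$ by non-empty open sets, with nerve $Q$ and canonical map $g$. Choosing
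a point $x_W$ in each $W\in\cW$ defines a partial $\cV$-realization of $Q$.
Extend it to a full $\cU'$-realization $r$. If $W$ is a vertex of the simplex
carrying $g(x)$, then both $x$ and $rg(x)$ lie in $\St(x_W,\cU')$.

(2) \emph{There is an open cover $\cU_1$ such that $\cU_1$-close maps
$f_0,f_1$ from a polyhedron $Q$ to $X$ are homotopic.} Let $\cU_1$ be given by
Lefschetz's condition for the cover $\{X\}$. Subdivide $Q$ so that each
$f_0(s)\cup f_1(s)$ lies in a member of $\cU_1$. Then $f_0$ and $f_1$ form a
partial $\cU_1$-realization of the standard triangulation of $Q\times[0,1]$.

In (1), we can write $r\simeq\eps\tilde r$ with
$\tilde r\colon Q\to|\Sing X|$. Let $K$ be an ANR. By Lemma~\ref{pi0}, it is
enough to show that $\eps^*\colon[X,K]\to[|\Sing X|,K]$ is bijective.

Suppose that $f_0\eps\simeq f_1\eps$. If $\cU$ is fine enough, then $f_jrg$ is
so close to $f_j$ that the two are homotopic, for $j=0,1$. Thus
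\[
f_0\simeq f_0\eps\tilde rg\simeq f_1\eps\tilde rg\simeq f_1,
\]
which proves injectivity. Now take $\cU=\cU_1$. By (2), we have
$\eps\tilde rg\eps\simeq rg\eps\simeq\eps$. Since $\eps$ is a weak equivalence,
$\tilde rg\eps\simeq\id$. So any $\varphi\colon|\Sing X|\to K$ is homotopic to
$(\varphi\tilde rg)\eps$, which proves surjectivity.
\end{proof}

\begin{lemma}\label{hereditary}
If a paracompact space $X$ satisfies Lefschetz's condition, so does every
cozero set $U\subset X$.
\end{lemma}

\begin{proof}
Write $U=\{\varphi>0\}$ with $\varphi\colon X\to[0,1]$, and put
$\psi=1/\varphi$ on $U$. For $k\in\mathbb Z$, let
$J_k=(k-\frac23,k+\frac23)$ and $A_k=\psi^{-1}(\overline{J_k})$. The sets $A_k$
are closed in $X$ and form a locally finite family in $U$.

Let $\cU$ be an open cover of $U$. Apply the condition to the cover
$\cU\cup\{X\setminus A_k\}$ of $X$. We get an open cover $\cV_k$ of $U$ such
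that every partial $\cV_k$-realization with all its vertices in $A_k$ extends
to a full $\cU$-realization. Choose an open refinement $\cU^\flat$ of $\cU$
such that $\psi$ varies by less than $\frac13$ on each member, and such that
each member meeting $A_k$ lies in a member of $\cV_k$. Then a partial
$\cU^\flat$-realization with all its vertices in a single $A_k$ extends to a
full $\cU$-realization.

Let $\cU'$ be a star-refinement of $\cU^\flat$, and let $f\colon L\to U$ be a
partial $(\cU')^\flat$-realization of $Q$. Let $Q_k$ be the full subcomplex on
the vertices $v$ with $\psi f(v)\in J_k$. The $Q_k$ cover $Q$, and each simplex
meets at most one $Q_k$ of each parity.

Extend $f$ over each even $Q_k$ to a full $\cU'$-realization of that
subcomplex. A simplex of $Q$ meets the enlarged domain in its intersection with
$L$ together with at most one face. The images of these two pieces meet, and
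each lies in a member of $\cU'$. So we now have a partial
$\cU^\flat$-realization of $Q$. Extending it over each odd $Q_k$ gives a full
$\cU$-realization.
\end{proof}

\begin{thm}\label{infinite}
For a paracompact space $X$, the following are equivalent:
\begin{itemize}
\item[(a)] $\mu_{U,\C}$ is an equivalence for all open $U\subset X$ and all
$\infty$-categories $\C$, that is, $X$ is locally of singular shape;
\item[(b)] $X$ satisfies Lefschetz's condition.
\end{itemize}
If $X$ is metrizable, they are also equivalent to:
\begin{itemize}
\item[(c)] $X$ is an ANR.
\end{itemize}
\end{thm}

\begin{proof}
Proposition~\ref{necessary} gives (a)$\Rightarrow$(b). Assume (b). By
Lemma~\ref{hereditary} and Proposition~\ref{sufficient}, $\mu$ is an
equivalence on every cozero set. Any open set has a cover by cozero sets, and
their finite intersections are again cozero. Since $\mu$ is a morphism of
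sheaves, (a) follows by descent. Finally, (b)$\Leftrightarrow$(c) is the
theorem of Lefschetz and Dugundji.
\end{proof}

If every open subset of a metrizable space has the homotopy type of a CW
complex, then each $\eps$ is a homotopy equivalence and (a) holds. Thus the
theorem contains Cauty's. It also shows that (a) fails for Borsuk's locally
contractible compactum which is not an ANR \cite{Borsuk}. More precisely, it
gives a topological meaning to the hypercompleteness condition of \cite{LV}.

\begin{cor}
A locally contractible metrizable space is an ANR if and only if its constant
sheaves are hypercomplete.
\end{cor}

\begin{proof}
Local contractibility makes $K_X\to\cR_K$ an equivalence on stalks. The sheaf
$\cR_K$ is hypercomplete, being the limit of the truncated sheaves
$\cR_{\tau_{\leq m}K}$. So $\mu$ is an equivalence exactly when $K_X$ is
hypercomplete.
\end{proof}

\section{Classification by other groupoids}\label{s3}

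We now assume only that the open subsets of $X$ have constant $n$-shape. This
hypothesis does not mention paths or spheres in $X$, and we shall have to
construct them as limits.

\subsection{Filling spheres in complete spaces}

\begin{defi}
An inclusion $V\subset U$ of non-empty open sets is \emph{$n$-trivial} if, for
every $n$-groupoid $K$, every object of $\Gamma(U,K)$ becomes constant on $V$.
The space $X$ is \emph{locally $n$-trivial} if each point of each open set $U$
has an open neighbourhood $V$ such that $V\subset U$ is $n$-trivial.
\end{defi}

If $U$ has constant $n$-shape, every section is an image of the universal one
in $\Gamma(U,S(U))$, and the universal section is locally constant. So a space
whose open subsets have constant $n$-shape is locally $n$-trivial. In such a
space, $V\subset U$ is $n$-trivial exactly when $S(V)\to S(U)$ is
null-homotopic.

For $n=0$, the next proposition is the Mazurkiewicz--Moore--Menger theorem. The
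method of successive approximation is the one used for compacta by Hurewicz
\cite{Hurewicz}.

\begin{prop}\label{fill}
Let $0\leq n<\infty$. A completely metrizable, locally $n$-trivial space $X$ is
$\LC^n$.
\end{prop}

\begin{proof}
By induction on $n$, we may assume that $X$ is $\LC^{n-1}$. Put $D=D^{n+1}$.

\emph{Claim.} Let $V\subset U$ be $n$-trivial, let $\cW$ be an open cover of
$U$, and let $\alpha\colon\partial D\to V$ be a map. There are finitely many
disjoint closed $(n+1)$-discs inside $D$, and an extension of $\alpha$ to the
complement of their interiors, with values in $U$, which sends the boundary of
each disc into a member of $\cW$.

Form $U^+$ by attaching an $(n+1)$-cell to $U$ along every map from $S^n$ to a
member of $\cW$. The map $\Pi(U)\to\Pi_n(U^+)$ satisfies condition (c) of
Proposition~\ref{groupoid}, so it is the monodromy of a section. It is
therefore trivial on $V$, and $\alpha$ extends to a map $D\to U^+$. This map
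meets only finitely many of the new cells. Make it transverse to a point in
each of them, so that a small disc around that point is evenly covered by
finitely many discs of $D$. Then expand each small disc to the whole cell,
pushing the rest of the cell into its boundary. This proves the claim.

Choose a complete metric, and embed $X$ isometrically, hence as a closed
subset, in a Banach space $E$. Let $x\in X$ and $\delta>0$. Choose an
$n$-trivial inclusion $V\subset U$ with $x\in V$ and
$\operatorname{diam}U<\delta$, and let $\alpha\colon\partial D\to V$ be a map.

Call $D$ the disc of level $0$. Suppose that each disc $D'$ of level $k$ has
its boundary mapped into $V_{D'}$, where $V_{D'}\subset U_{D'}$ is $n$-trivial
and $\operatorname{diam}U_{D'}<2^{-k}\delta$. The open sets which are
$n$-trivial in an open set of diameter less than $2^{-k-1}\delta$ cover $X$.
Apply the claim in $D'$ to their traces on $U_{D'}$. This extends the map
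further and produces the discs of level $k+1$.

Define $f_k\colon D\to E$ to be the map constructed so far outside the discs of
level $k$. On each such disc, let it be the linear cone from a point of the
image of the boundary. Then $f_{k+1}=f_k$ outside these discs, and on a disc
$D'$ both maps take values in the convex hull of $U_{D'}$. Hence
$\|f_{k+1}-f_k\|\leq2^{-k}\delta$, and $f_k(D)$ lies within $2^{-k}\delta$ of
$X$. The $f_k$ converge uniformly to a map $D\to X$ which extends $\alpha$ and
stays within $3\delta$ of $x$.
\end{proof}

\subsection{Completions}

Let $X$ be a metric space, and embed it isometrically in a Banach space $E$.
Its closure $\overline X$ is its completion. Put $H=E\times[0,\infty)$ and
identify $E$ with $E\times\{0\}$. For $A\subset E$, set
\[
H_A=A\cup\bigl(E\times(0,\infty)\bigr).
\]
The set $A$ is closed in $H_A$, and $H_A$ is an absolute retract. Indeed, a map
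to $H_A$ from a closed subset $F$ of a metric space extends to $H$ by
Dugundji's extension theorem. Adding the distance to $F$ to the second
coordinate brings the extension into $H_A$. We write $Z=H_X$. Neighbourhoods of
$X$ will be open and taken in $H$.

\begin{lemma}\label{movable}
Suppose that the open subsets of $X$ have constant shape. Let $\cW$ be an open
cover of a neighbourhood $N$ of $X$. There is a neighbourhood $N'\subset N$
with the following property. For every neighbourhood $N''\subset N$, there is a
map $\rho\colon N'\cap Z\to N''\cap Z$ which is the identity on $X$ and is
$\cW$-close to the inclusion.
\end{lemma}

\begin{proof}
Choose a locally finite open cover $\cW'=(W_i)$ of $N$ such that the sets
$\St^2(W_i,\cW')$ refine $\cW$. Apply Lemma~\ref{control} to $U_i=W_i\cap X$.
Since $X$ is closed in $Z$, the map $g$ extends to $g'\colon N'\cap Z\to P$ for
some $N'\subset N$. Shrink $N'$ so that the sets $W_i\cap g'^{-1}(P_i)$ cover
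$N'\cap Z$.

Given $N''$, apply Lemma~\ref{control}(i) to $B=N''\cap Z$ and
$B_i=W_i\cap B$, with $\iota$ the inclusion. For $z\in N'\cap Z$, the points
$z$ and $rg'(z)$ lie in a common $\St(W_i,\cW')$. On $X$, the map $rg'$ is
$\cB$-homotopic to the inclusion. Extend this to a $\cB$-homotopy on
$N'\cap Z$ starting from $rg'$, and let $\rho$ be its final map. Then $z$ and
$\rho(z)$ lie in $\St^2(W_i,\cW')$.
\end{proof}

\begin{prop}\label{retract}
Suppose that the open subsets of $X$ have constant shape. Let $O_1,O_2,\dots$
be open subsets of $\overline X$ containing $X$. There is a completely
metrizable ANR $Y$ with $X\subset Y\subset\bigcap_kO_k$.
\end{prop}

\begin{proof}
We choose neighbourhoods $H=N_0\supset N_1\supset\cdots$ of $X$, a complete
compatible metric $d_k$ on each $N_k$, and maps
$\rho_k\colon N_k\cap Z\to N_{k+1}\cap Z$ for $k\geq1$. The metric $d_0$ is the
norm metric. Writing $R_k=\rho_k\circ\dots\circ\rho_1$, we require for all
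$k\geq1$:
\begin{itemize}
\item[(1)] $N_k$ lies within $d_0$-distance $1/k$ of $X$, and
$N_k\cap\overline X\subset O_k$;
\item[(2)] $\rho_k$ is the identity on $X$, and
$d_j(\rho_k(z),z)\leq2^{-k}$ for all $j<k$;
\item[(3)] $d_0(R_k(z),z)\leq2^{-k}$ for all $z\in N_{k+2}\cap Z$.
\end{itemize}
The choices are made in the order $N_1,N_2,\rho_1,N_3,\rho_2,N_4,\dots$. To
find $N_k$, apply Lemma~\ref{movable} to $N=N_{k-1}$, covered by open sets of
diameter at most $2^{-k}$ for each of $d_0,\dots,d_{k-1}$. The conclusion of the
lemma survives shrinking $N'$. So we can also arrange (1), and (3) for
$R_{k-2}$ when $k\geq3$, since $R_{k-2}$ is continuous and fixes $X$. Once
$N_{k+1}$ is chosen, the lemma provides $\rho_k$ satisfying (2).

Let $Y=\bigcap_kN_k$. It is a $G_\delta$ in $H$, hence completely metrizable,
and $X\subset Y\subset\bigcap_kO_k$ by (1). Let $z\in N_1\cap Z$. By (2), for
each $j$ the sequence $R_k(z)$ eventually lies in $N_j$ and is Cauchy for
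$d_j$. So it converges to a point $R(z)\in Y$. The convergence is uniform for
$d_0$, so $R$ is continuous on $N_1\cap Z$. It fixes $X=Y\cap Z$.

Extend $R$ by the identity of $Y$ to the set
$(N_1\cap Z)\cup Y=N_1\cap H_Y$. By (2) and (3), we have
$d_0(R(z),z)\leq2^{1-k}$ on $N_{k+2}\cap H_Y$, which is a neighbourhood of $Y$
in $H_Y$. Hence the extension is continuous at the points of $Y$. It is
continuous at the other points because $E\times(0,\infty)$ is open. Thus $Y$ is
a retract of an open subset of the absolute retract $H_Y$.
\end{proof}

\begin{thm}\label{completion}
Let $X$ be metrizable and $1\leq n\leq\infty$. The following are equivalent:
\begin{itemize}
\item[(a)] every open subset of $X$ has constant $n$-shape;
\item[(b)] $X$ is dense in a completely metrizable space $Y$, which is $\LC^n$
if $n<\infty$ and an ANR if $n=\infty$, such that
\[
\Gamma(U,\C)\longrightarrow\Gamma(U\cap X,\C)
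\]
is an equivalence for all open $U\subset Y$ and all $n$-categories $\C$.
\end{itemize}
If $X$ is completely metrizable, then (a) holds if and only if $X$ is $\LC^n$
(for $n<\infty$) or an ANR (for $n=\infty$). In that case
$S(U)\simeq\Pi_n(U)$ for every open $U\subset X$.
\end{thm}

\begin{proof}
Theorems~\ref{finite} and~\ref{infinite} give (b)$\Rightarrow$(a). Assume (a)
and fix a metric on $X$, complete if possible. Let $O_k$ be the union of the
open sets $V\subset\overline X$ for which there is an open set $U\supset V$ of
diameter less than $1/k$ such that $V\cap X\subset U\cap X$ is $n$-trivial.
Since $X$ is locally $n$-trivial, $X\subset O_k$.

Let $X\subset Y\subset\bigcap_kO_k$, let $j\colon X\to Y$ be the inclusion, and
let $K$ be an $m$-groupoid with $m\leq n$ finite. We claim that
$K_Y\to j_*K_X$ is an equivalence. The stalk of $j_*K_X$ at $y$ is
\[
\varinjlim_{U\ni y}\Map(S(U\cap X),K).
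\]
Since $y$ lies in every $O_k$, it has a basis of neighbourhoods
$U_1\supset U_2\supset\cdots$ such that each map
$S(U_{l+1}\cap X)\to S(U_l\cap X)$ factors through a point. These groupoids are
non-empty, because $X$ is dense. The tower is therefore interleaved with the
constant tower on a point, and the stalk is $K$. Both sheaves are truncated, so
the claim follows.

If $n$ is finite, take $Y=\bigcap_kO_k$, which is completely metrizable. By the
claim, $Y$ has the restriction property in (b), and its open subsets have
constant $n$-shape. By Proposition~\ref{fill}, it is $\LC^n$.

If $n=\infty$, take $Y$ from Proposition~\ref{retract}. Let $U\subset Y$ be
open. By Theorem~\ref{infinite}, the restriction
$\Gamma(U,\cdot)\to\Gamma(U\cap X,\cdot)$ is induced by a map
$S(U\cap X)\to\Pi(U)$. By the claim, this map is an equivalence on every
truncation, so it is an equivalence. This proves (b).

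If the metric is complete, then $X\subset Y\subset\overline X=X$. The last
assertions now follow from Theorems~\ref{finite} and~\ref{infinite}.
\end{proof}

The $\infty$-topos of sheaves on $X$ is called \emph{locally contractible} if
the constant sheaf functor has a left adjoint. Since the open sets generate
under colimits, this is condition (a) for $n=\infty$. Recall also that $U$ has
\emph{the shape of a CW complex}, in the classical sense, if some map
$u\colon U\to P$ to a CW complex induces bijections $[P,K]\to[U,K]$ for all CW
complexes $K$. No coherence is required there.

\begin{cor}\label{shape}
For a completely metrizable space $X$, the following are equivalent:
\begin{itemize}
\item[(a)] $X$ is an ANR;
\item[(b)] the $\infty$-topos of sheaves on $X$ is locally contractible;
\item[(c)] every open subset of $X$ has the shape of a CW complex.
\end{itemize}
\end{cor}

\begin{proof}
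Theorem~\ref{completion} gives (a)$\Leftrightarrow$(b), and
(a)$\Rightarrow$(c) is clear. Assume (c), and let $u\colon U\to P$ be as above.
Every object of $\Gamma(U,K)$ is an image of the locally constant section
$u\in\Gamma(U,P)$. So $X$ is locally $n$-trivial for all $n$, and hence $\LC^n$
for all $n$ by Proposition~\ref{fill}. By Theorem~\ref{finite}, the map
$u\eps\colon|\Sing U|\to P$ induces a bijection on homotopy classes of maps to
any truncated $K$. It is therefore a homotopy equivalence. Consequently
$\eps^*\colon[U,K]\to[|\Sing U|,K]$ is bijective for every $K$. Now apply
Lemma~\ref{pi0} and Theorem~\ref{infinite}.
\end{proof}

Completeness cannot be dropped, as the following example shows.

\begin{example}
Let $X\subset\ell^2$ be a Bernstein set, so that both $X$ and its complement
meet every Cantor set. It contains no arc and has no isolated point, so it is
not even $\LC^0$. We show that it satisfies Theorem~\ref{completion}(b) for all
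$n$, with $Y=\ell^2$.

Let $U\subset\ell^2$ be open, let $A=U\cap X$, and let $O$ be open with
$A\subset O\subset U$. The closed subset $U\setminus O$ of $U$ contains no
Cantor set, so it is countable. By Baire's theorem, any compact set can be
moved off a countable set by an arbitrarily small translation. Hence $O\to U$
is a weak equivalence, and so a homotopy equivalence.

Now $A\times\{0\}$ is closed in $Z'=(A\times\{0\})\cup(U\times(0,1])$. So
$\Gamma(A,K)$ is the colimit of $\Gamma(\cdot,K)$ over its neighbourhoods
\cite[7.1.5.6]{HTT}. A basis of these is formed by the sets
$\{(u,s)\in Z' : u\in O,\ s<t(u)\}$, with $O$ as above and
$t\colon O\to(0,1]$ continuous. Each of them projects to $U$ by a homotopy
equivalence. Thus $\Gamma(U,K)\simeq\Gamma(A,K)$.
\end{example}

\section*{Final comments}

Our converse statements involve all open subsets, or else assume $\LC^{n-1}$.
Some such provision is unavoidable. Both sides of the monodromy are homotopy
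invariant \cite{HPT}, so $\mu_{X,\C}$ is an equivalence whenever $X$ is a cone,
however bad its base may be.

For $n=\infty$, we do not obtain a point-set criterion valid for all
topological spaces. Condition (a) of Theorem~\ref{infinite} is local, so that
theorem does settle it for spaces covered by paracompact open sets, such as
locally compact Hausdorff spaces. In general, however, Lefschetz's condition is
not the right one. Consider the four-point circle, with open points $c,d$ and
closed points $a,b$. It satisfies (a), because it is locally contractible and
sheaves on a finite space are hypercomplete. But take two triangles with
vertices sent to $a,c,d$ and $b,c,d$, sharing the edge $cd$. They have no full
realization relative to the cover by $\{a,c,d\}$ and $\{b,c,d\}$, since the
common edge would have to lie in the discrete set $\{c,d\}$. Every open
refinement of this cover contains both sets, so Lefschetz's condition fails.

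\appendix

\section{Coherent transformations and small maps}\label{app}

We prove Lemma~\ref{control}.

\subsection{Diagrams indexed by a cover}

Let $\cT$ be the $\infty$-category associated with the category of topological
spaces enriched by the Kan complexes $M(A,B)$. Its full subcategory $\cT_0$ of
spaces of CW homotopy type is the $\infty$-category of $\infty$-groupoids. For
$A\in\cT_0$, the counit induces an equivalence $M(A,|\Sing B|)\to M(A,B)$.

Let $J$ be the poset of non-empty finite subsets of $I$, ordered by reverse
inclusion. The sets $U_\sigma=\bigcap_{i\in\sigma}U_i$ form a diagram
$U_\bullet$ on $J$. For strict diagrams $A_\bullet$ and $B_\bullet$ of spaces,
the mapping space in $\Fun(J,\cT)$ is the homotopy end of the complexes
$M(A_\tau,B_\sigma)$ \cite[\S5]{GHN}, that is, the space of homotopy coherent
transformations \cite{CP}. A point $v$ of it is a family of continuous maps
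\[
v_{\sigma_0\dots\sigma_k}\colon A_{\sigma_k}\times\Delta^k\longrightarrow
B_{\sigma_0},\qquad\sigma_0\subset\dots\subset\sigma_k,
\]
compatible with faces and degeneracies. A homotopy is such a family for
$A_\bullet\times[0,1]$. Composition with a strict transformation is computed
termwise.

Each $U_\sigma$ is paracompact and has constant shape, so it has a reflection
into $\cT_0$. By their universal property, these reflections assemble into a
diagram $S_\bullet$ in $\cT_0$ and a morphism $u\colon U_\bullet\to S_\bullet$.
Every morphism from $U_\bullet$ to a diagram in $\cT_0$ factors through $u$ up
to homotopy. By rectification \cite[4.2.4.4]{HTT}, we may take
$S_\bullet=|T_\bullet|$ with $T_\bullet$ a projectively cofibrant diagram of
simplicial sets. Then every morphism from $S_\bullet$ to a strict diagram
$B_\bullet$ is homotopic to a strict one, because it corresponds to a morphism
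from the cofibrant diagram $T_\bullet$ to the fibrant diagram
$\Sing B_\bullet$.

\subsection{Evaluation along a partition of unity}

We turn coherent transformations into maps by Segal's method \cite{Segal}. Fix
a partition of unity $(\lambda_i)$ such that the closed support of $\lambda_i$
lies in $U_i$. For $x\in X$, let $a_0>\dots>a_k$ be the distinct positive
values of the $\lambda_i(x)$, and let $a_{k+1}=0$. Put
\[
\sigma_j=\{i:\lambda_i(x)\geq a_j\},\qquad t_j=|\sigma_j|\,(a_j-a_{j+1}).
\]
Then $x\in U_{\sigma_k}$, and $t=(t_j)\in\Delta^k$ gives the coordinates of
$\lambda(x)$ in the barycentric subdivision of the simplex on $I$.

Let $v\colon U_\bullet\to B_\bullet$ be coherent, and suppose given strictly
compatible maps $B_\sigma\to B$. Define $v^\lambda(x)\in B$ to be the image of
$v_{\sigma_0\dots\sigma_k}(x,t)$. This map is continuous. Indeed, a point $x_0$
has a neighbourhood on which only finitely many $\lambda_i$ are non-zero, and
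which lies in all the corresponding $U_i$. The preimages of the closed
simplices of the subdivision form a finite closed cover of this neighbourhood.
The formula is continuous on each of them, and the formulas agree on overlaps.

For each $x$, choose $i(x)\in\sigma_0$. Then $x\in U_{i(x)}$, and
$v^\lambda(x)$ lies in the image of $B_{\{i(x)\}}$ for every $v$. Hence a
homotopy from $v$ to $w$ gives a homotopy from $v^\lambda$ to $w^\lambda$ in
which the track of $x$ stays in that image. If $v$ is the strict transformation
induced by a map $\iota\colon X\to B$, then $v^\lambda=\iota$.

\begin{proof}[Proof of Lemma~\ref{control}]
Let $T=\varinjlim T_\bullet$, $P=|T|$ and $g=u^\lambda\colon X\to P$. The
images $T_i\subset T$ of the $T_{\{i\}}$ cover $T$. Let $P_i$ be the complement
in $P$ of the subcomplex formed by the simplices with no vertex in $T_i$. It is
open and contains $|T_i|$, so $x\in U_{i(x)}\cap g^{-1}(P_{i(x)})$ for all $x$.

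Suppose that $r\colon P\to B$ sends each $|T_i|$ into a member $B_i$ of a cover
$\cB$. A point of $P_i$ lies on a simplex of some $T_j$ having a vertex in
$T_i$. Therefore
\[
r(P_i)\subset\St(B_i,\cB).\tag{$*$}
\]

(i) The intersections $B_\sigma$ are ANRs, so they form a diagram in $\cT_0$.
The map $\iota$ induces $\iota_\bullet\colon U_\bullet\to B_\bullet$. Hence
there is a strict transformation $r_\bullet\colon S_\bullet\to B_\bullet$ with
$r_\bullet u\simeq\iota_\bullet$. It induces a map $r\colon P\to B$ satisfying
$(*)$, and $rg=(r_\bullet u)^\lambda$ is $\cB$-homotopic to
$\iota_\bullet^\lambda=\iota$.

(ii) Since the $U_\sigma$ have singular shape, the composite
$u\eps\colon|\Sing U_\bullet|\to S_\bullet$ is an equivalence. So there is a
strict transformation $r_\bullet\colon S_\bullet\to U_\bullet$ with
$r_\bullet u\eps\simeq\eps$. It induces a map $r\colon P\to X$ satisfying $(*)$
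for the cover $\cU$. Let $f\colon L\to X$ be a map from a polyhedron. The open
sets $f^{-1}(U_\sigma)$ lie in $\cT_0$, so
$f_\bullet\colon f^{-1}(U_\bullet)\to U_\bullet$ factors through $\eps$ up to
homotopy. It follows that $r_\bullet uf_\bullet\simeq f_\bullet$. Evaluating
along the partition of unity $(\lambda_if)$ on $L$ gives a $\cU$-homotopy from
$rgf$ to $f$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB} J.~K. Aceti and J.~Brazas, \emph{Elements of higher homotopy
groups undetectable by polyhedral approximation}, arXiv:2208.06645.

\bibitem{Borsuk} K.~Borsuk, \emph{Sur un espace compact localement contractile
qui n'est pas un r\'etracte absolu de voisinage}, Fund. Math. 35 (1948).

\bibitem{Cauty} R.~Cauty, \emph{Une caract\'erisation des r\'etractes absolus
de voisinage}, Fund. Math. 144 (1994).

\bibitem{CP} J.-M. Cordier and T.~Porter, \emph{Homotopy coherent category
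theory}, Trans. Amer. Math. Soc. 349 (1997).

\bibitem{Dugundji} J.~Dugundji, \emph{Absolute neighborhood retracts and local
connectedness in arbitrary metric spaces}, Compositio Math. 13 (1956--1958).

\bibitem{FP} R.~Fritsch and R.~Piccinini, \emph{Cellular structures in
topology}, Cambridge University Press, 1990.

\bibitem{GHN} D.~Gepner, R.~Haugseng and T.~Nikolaus, \emph{Lax colimits and
free fibrations in $\infty$-categories}, Doc. Math. 22 (2017).

\bibitem{HPT} P.~J. Haine, M.~Porta and J.-B. Teyssier, \emph{The
homotopy-invariance of constructible sheaves}, arXiv:2010.06473.

\bibitem{Hoyois} M.~Hoyois, \emph{Higher Galois theory}, arXiv:1506.07155.

\bibitem{Hu} S.-T. Hu, \emph{Theory of retracts}, Wayne State University Press,
1965.

\bibitem{Hurewicz} W.~Hurewicz, \emph{Homotopie, Homologie und lokaler
Zusammenhang}, Fund. Math. 25 (1935).

\bibitem{Koz} G.~Kozlowski, \emph{Images of ANR's}, unpublished manuscript.

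\bibitem{KS} G.~Kozlowski and J.~Segal, \emph{Local behavior and the Vietoris
and Whitehead theorems in shape theory}, Fund. Math. 99 (1978).

\bibitem{KV} C.~Kremer and M.~Volpe, \emph{Approximate fibrations in higher
topos theory}, arXiv:2510.24629.

\bibitem{LV} M.~Land and M.~Volpe, \emph{Homology manifolds via six functor
formalisms}, arXiv:2607.00236.

\bibitem{HTT} J.~Lurie, \emph{Higher topos theory}, Princeton University Press,
2009.

\bibitem{HA} J.~Lurie, \emph{Higher algebra}, 2017.

\bibitem{Petersen} D.~Petersen, \emph{A remark on singular cohomology and sheaf
cohomology}, arXiv:2102.06927.

\bibitem{PW} P.~Polesello and I.~Waschkies, \emph{Higher monodromy},
arXiv:math/0407507.

\bibitem{Rezk} C.~Rezk, \emph{A cartesian presentation of weak $n$-categories},
Geom. Topol. 14 (2010).

\bibitem{Sakai} K.~Sakai, \emph{Geometric aspects of general topology},
Springer, 2013.

\bibitem{Segal} G.~Segal, \emph{Classifying spaces and spectral sequences},
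Publ. Math. IH\'ES 34 (1968).

\bibitem{Toen} B.~To\"en, \emph{Vers une interpr\'etation galoisienne de la
th\'eorie de l'homotopie}, Cah. Topol. G\'eom. Diff\'er. Cat\'eg. 43 (2002).

\end{thebibliography}

\end{document}
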